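\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\lb}{\lambda}
\newcommand{\bb}{{\mathcal B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title{A B\'ezout identity on projective resolvent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_0,\dots,A_n$ belong to a unital Banach algebra $\bb$, and let $P^c(A)$ be the set of $z\in\cc^{n+1}$ at which $A(z)=z_0A_0+\cdots+z_nA_n$ is invertible. Yang proved that the components of $P^c(A)$ are domains of holomorphy when $\bb$ is reflexive or is a $C^*$-algebra, and the same is now known for every $\bb$. We give a short proof of the general statement. For each $\lb\notin P^c(A)$, one application of the Hahn--Banach theorem yields holomorphic functions $f_j$ on $P^c(A)$ with $\sum_j(z_j-\lb_j)f_j(z)=1$, and such functions cannot all be continued to $\lb$. We also obtain Yang's theorem on the de Rham class of the trace of $A^{-1}(z)dA(z)$ by integrating over a circle.
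\end{abstract}

\maketitle

\section{Introduction}

A planar resolvent set is a domain of holomorphy for a simple reason: if $\lb$ is in the spectrum, then $1/(z-\lb)$ is holomorphic on the resolvent set. In [Ya1], Yang replaced the one-parameter pencil of classical spectral theory by $A(z)=z_0A_0+\cdots+z_nA_n$, where the $A_j$ are possibly noncommuting elements of a unital Banach algebra $\bb$. His main theorem says that every component of the set where $A(z)$ is invertible is a domain of holomorphy, provided $\bb$ is reflexive or is a $C^*$-algebra ([Ya1], Theorems 2.3 and 2.4). Question A of that paper asks about arbitrary $\bb$. Bannon, Cade and Yang [BCY] extended the theorem to entire $\bb$-valued functions, for the same two classes of algebras. The answer to Question A is known to be yes. As Douglas and Yang record in [DY], it follows from a result of Zaidenberg, Krein, Kuchment and Pankov [ZKKP], and it was proved independently by He and Yang [HY].

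The proof in [Ya1] approaches a boundary point along a sequence, applies the uniform boundedness principle, and uses reflexivity or a Hilbert space representation to turn a weak limit into an inverse. The standard ways to treat a general $\bb$ begin by showing that $\|A^{-1}(z)\|$ blows up at the boundary. They then need a further theorem to pass to scalar functions: uniform boundedness, or the Cartan--Thullen theorem, or the solution of the Levi problem applied to $\log\|A^{-1}(z)\|$ (for plurisubharmonic methods in spectral theory see [Sl]). The proof given here needs neither the blow-up nor any of these theorems. It writes down a substitute for $1/(z-\lb)$, namely a holomorphic solution of
\[(z_0-\lb_0)f_0(z)+\cdots+(z_n-\lb_n)f_n(z)=1.\]
The only tools are the Neumann series, the Hahn--Banach theorem and the identity theorem.

The ingredients have earlier sources. That such an equation obstructs analytic continuation is classical in several complex variables. The functional we use comes from the usual proof that the spectrum lies in the numerical range ([BD], \S2). The expansion of $\phi(A^{-1}(z)A(\lb))$ behind (2.2) below already occurs in Yang's proof, for a general functional $\phi$ and inside a limit. The contribution of this note is to choose $\phi$ so that this quantity vanishes identically, which makes the limiting argument unnecessary. I have not seen this step elsewhere, but I have not been able to consult [ZKKP], [HY] or the monograph [Ya2]. The note has three sections.

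\medskip
Section 1. {\em Preparation}. We fix notation and recall the definition of a domain of holomorphy.

Section 2. {\em Projective resolvent sets and domains of holomorphy}. The B\'ezout identity and the main theorem are proved for all unital Banach algebras.

Section 3. {\em A period of the 1-form $A^{-1}(z)dA(z)$}. Yang's cohomological application of the main theorem is proved directly, without Stein theory.

\section{Preparation}

Let $\bb$ be a complex Banach algebra with identity $I\neq0$ and dual space $\bb^*$. Let $A=(A_0,\dots,A_n)$ be any tuple in $\bb$, and put $A(z)=\sum_{j=0}^nz_jA_j$. Following [Ya1], the {\em projective spectrum} and the {\em projective resolvent set} are
\[P(A)=\{z\in\cc^{n+1}:\ A(z)\text{ is not invertible}\},\qquad P^c(A)=\cc^{n+1}\setminus P(A).\]

By the Neumann series, every $Y\in\bb$ with $\|Y-I\|<1$ is invertible, and for $z\in P^c(A)$ and small $h\in\cc^{n+1}$,
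\begin{equation}
A^{-1}(z+h)=\sum_{m\geq0}\bigl(-A^{-1}(z)A(h)\bigr)^mA^{-1}(z).
\end{equation}
Thus $P^c(A)$ is open and $A^{-1}(z)$ is holomorphic on it.

\medskip
\noindent{\bf Definition} ([H\"o], Definition 2.5.1). An open set $U\subset\cc^{n+1}$ is a {\em domain of holomorphy} if there is no pair of open sets $V,W$ such that
\begin{itemize}
\item[(a)] $V$ is connected, $V\not\subset U$, and $\emptyset\neq W\subset U\cap V$;
\item[(b)] every holomorphic function on $U$ agrees on $W$ with a holomorphic function on $V$.
\end{itemize}

\section{Projective resolvent sets and domains of holomorphy}

\begin{lem}
For each $\lb\in P(A)$ there are holomorphic functions $f_0,\dots,f_n$ on $P^c(A)$ such that
\begin{equation}
\sum_{j=0}^n(z_j-\lb_j)f_j(z)=1,\qquad z\in P^c(A).
\end{equation}
\end{lem}

\begin{proof}
Since $A(\lb)$ is not invertible, it lacks a left inverse or a right inverse. Reversing the multiplication of $\bb$ does not change $P(A)$, so we may assume it has no left inverse. Then the subspace $\bb A(\lb)$ contains no invertible element, and hence has distance at least $1$ from $I$. The Hahn--Banach theorem gives $\phi\in\bb^*$ with $\phi(I)=1$ and $\phi=0$ on $\bb A(\lb)$. The functions $f_j(z)=\phi(A^{-1}(z)A_j)$ are holomorphic on $P^c(A)$, and
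\begin{equation}
\sum_{j=0}^n(z_j-\lb_j)f_j(z)=\phi\bigl(A^{-1}(z)A(z)\bigr)-\phi\bigl(A^{-1}(z)A(\lb)\bigr)=1-0.
\end{equation}
\end{proof}

\begin{thm}
For any tuple $A$ in any unital Banach algebra, each connected component $U$ of $P^c(A)$ is a domain of holomorphy.
\end{thm}

\begin{proof}
Suppose $V$ and $W$ satisfy (a) and (b). A connected subset of $P^c(A)$ that meets $U$ lies in $U$, so $V$ must contain a point $\lb\in P(A)$. Take $f_j$ as in Lemma 2.1, and let $g_j$ be holomorphic on $V$ and equal to $f_j$ on $W$. Then $\sum_j(z_j-\lb_j)g_j(z)=1$ on $W$, and hence on $V$ by the identity theorem. At $z=\lb$ this reads $0=1$.
\end{proof}

This completes the proof of the main theorem. The rest of the section consists of two remarks and two examples.

\medskip
\noindent{\bf Remark 1.} The argument in [Ya1] produces, for each $\lb\in\partial U$, a function of the form $\psi(A^{-1}(z))$, $\psi\in\bb^*$, that does not extend across $\lb$. Lemma 2.1 gives this as well. Indeed $\lb\in P(A)$, and (2.1) forces one of the $f_j$ to be unbounded along any prescribed sequence in $U$ converging to $\lb$. This $f_j$ has the stated form, with $\psi(X)=\phi(XA_j)$, or $\psi(X)=\phi(A_jX)$ if the multiplication was reversed. The other customary definitions of a domain of holomorphy, by holomorphic convexity or by a single noncontinuable function, are equivalent to the one in Section 1 for every open set ([H\"o], Theorem 2.5.5).

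\medskip
\noindent{\bf Remark 2.} The same proof works for an entire function $F:\cc^{n+1}\to\bb$ in place of $A(z)$, which is the setting of [BCY]. One has
\[F(z)-F(\lb)=\sum_{j=0}^n(z_j-\lb_j)F_j(z),\qquad F_j(z)=\int_0^1\frac{\partial F}{\partial z_j}\bigl(\lb+t(z-\lb)\bigr)\,dt,\]
and one takes $f_j(z)=\phi(F^{-1}(z)F_j(z))$, where $\phi(I)=1$ and $\phi=0$ on $\bb F(\lb)$.

\medskip
\noindent{\bf Example 1.} If $\bb$ is commutative, $\phi$ can be taken to be a character that vanishes at $A(\lb)$. Then $f_j(z)=\phi(A_j)/\phi(A(z))$, and we recover the argument by hyperplanes used for commutative tuples in [Ya1]. Lemma 2.1 shows that multiplicativity is not needed: it is enough for $\phi$ to annihilate the one-sided ideal generated by $A(\lb)$.

\medskip
\noindent{\bf Example 2.} If $\bb=M_k(\cc)$, pick a unit vector $x$ with $A(\lb)x=0$. Then $\phi(X)=\langle Xx,x\rangle$ will do, and $f_j(z)=\langle A^{-1}(z)A_jx,x\rangle$.

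\section{A period of the 1-form $A^{-1}(z)dA(z)$}

Write $\omega_A=A^{-1}(z)dA(z)=\sum_jA^{-1}(z)A_j\,dz_j$. A functional $\tau\in\bb^*$ is {\em central} if $\tau(XY)=\tau(YX)$ for all $X,Y\in\bb$. A nonzero trace on a unital $C^*$-algebra is central and has $\tau(I)>0$, so the next statement contains Theorem 3.3 of [Ya1]. There it is deduced from the main theorem, using the fact that holomorphic forms compute the de Rham cohomology of a Stein domain. Neither result is needed. The closedness computation below is Yang's, and the period is the monodromy that appears in his proof of Theorem 3.2(b).

\begin{thm}
Let $\bb$ be a unital Banach algebra, let $\tau\in\bb^*$ be central with $\tau(I)\neq0$, and let $U$ be a connected component of $P^c(A)$. Then $\tau(\omega_A)$ is closed and represents a nonzero class in the de Rham cohomology $H^1_d(U,\cc)$. In particular, $U$ is not simply connected.
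\end{thm}

\begin{proof}
The coefficients of $\tau(\omega_A)$ are holomorphic, and the linear term of (1.1) gives
\[\frac{\partial}{\partial z_k}\tau\bigl(A^{-1}(z)A_j\bigr)=-\tau\bigl(A^{-1}(z)A_kA^{-1}(z)A_j\bigr).\]
As $\tau$ is central, this is symmetric in $j$ and $k$, so $\tau(\omega_A)$ is closed.

Fix $a\in U$ and let $\gamma(t)=e^{it}a$ for $0\leq t\leq2\pi$. Since $A(\gamma(t))=e^{it}A(a)$ is invertible, the loop $\gamma$ lies in $P^c(A)$, and therefore in $U$. Along it $\omega_A=iI\,dt$, so
\[\int_\gamma\tau(\omega_A)=2\pi i\,\tau(I)\neq0.\]
Hence $\tau(\omega_A)$ is not exact on $U$, and $\gamma$ is not contractible in $U$.
\end{proof}

\begin{thebibliography}{ZKKP}

\bibitem[BCY]{BCY} J. P. Bannon, P. Cade and R. Yang, {\em On the spectrum of Banach algebra-valued entire functions}, Illinois J. Math. {\bf 55} (2011), 1455--1465.

\bibitem[BD]{BD} F. F. Bonsall and J. Duncan, {\em Numerical ranges of operators on normed spaces and of elements of normed algebras}, London Math. Soc. Lecture Note Series 2, Cambridge University Press, 1971.

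\bibitem[DY]{DY} R. G. Douglas and R. Yang, {\em Hermitian geometry on resolvent set (I)}, arXiv:1608.05990.

\bibitem[HY]{HY} W. He and R. Yang, {\em Projective spectrum and kernel bundle}, Sci. China Math. {\bf 58} (2015), 2363--2372.

\bibitem[H\"o]{Ho} L. H\"ormander, {\em An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem[Sl]{Sl} Z. S{\l}odkowski, {\em Analytic set-valued functions and spectra}, Math. Ann. {\bf 256} (1981), 363--386.

\bibitem[Ya1]{Ya1} R. Yang, {\em Projective spectrum in Banach algebras}, J. Topol. Anal. {\bf 1} (2009), 289--306; arXiv:0804.0387. Theorem numbers follow the text of the arXiv version.

\bibitem[Ya2]{Ya2} R. Yang, {\em A spectral theory of noncommuting operators}, Springer, 2024.

\bibitem[ZKKP]{ZKKP} M. G. Zaidenberg, S. G. Krein, P. A. Kuchment and A. A. Pankov, {\em Banach bundles and linear operators}, Russian Math. Surveys {\bf 30} (1975), no. 5, 115--175.

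\end{thebibliography}

\end{document}
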